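\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\paths}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\numin}{\nu_{\min}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand\labelenumi{(\roman{enumi})}

\title{Nash Flows Over Time in Lighthill--Whitham--Richards Networks\\ with Route and Departure Time Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Traffic jams spread backwards through junctions, and drivers respond by changing their routes and departure times. The standard description of such jams is the \emph{Lighthill--Whitham--Richards model} with priority merges and first-in-first-out diverges. Its travel times are not weakly continuous in the drivers' choices, so the usual fixed point arguments fail, and the existence of dynamic equilibria has been an open problem. Earlier results either exclude spillback or insert a buffer into every junction and assume that traffic never gets stuck. We prove that an equilibrium exists in every network of merges and diverges with strictly concave fluxes. The network may have directed cycles and any number of origin-destination pairs, and the admissible costs include the usual scheduling preferences. We describe junctions by the \emph{spillback factors} of Sering and Vargas Koch and show that equilibria satisfy an entropy identity, which rules out the oscillations responsible for the discontinuity. We also show that the choice of departure times prevents gridlock. For acyclic networks we obtain equilibria with prescribed departure rates as well.
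\end{abstract}

\section{Introduction}\label{sec:intro}

A commuter decides when to leave and which way to go, and the best decision depends on what everybody else does. Traffic planners therefore predict the use of a road network by computing a \emph{dynamic equilibrium}, in which no driver gains from another route or another departure time. Such predictions have to account for \emph{spillback}: a jam that reaches a junction also delays drivers who never meant to pass its cause. For the most common model of this effect, it has not been known whether the equilibrium that one tries to compute exists at all. We prove that it does.

\paragraph{Kinematic waves.}
Lighthill and Whitham~\cite{LW} and Richards~\cite{Richards} described the density on a road by a scalar conservation law, now called the LWR model. Newell~\cite{Newell} and Daganzo~\cite{Daganzo05} expressed its solutions through cumulative vehicle counts. Following Daganzo~\cite{Daganzo95}, roads are joined by merges, where scarce space is shared according to priorities, and by diverges, where vehicles leave in first-in-first-out (FIFO) order. Route choice makes the turning fractions at a junction depend on time. Bressan and Yu~\cite{BY} showed that junction models of this kind can then be ill posed and that weak limits of solutions need not be solutions. Bressan and Huang~\cite{BHu} point to this ill-posedness as a serious obstruction to the existence of Nash equilibria on networks.

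\paragraph{Dynamic equilibria.}
Equilibria with departure time choice go back to Vickrey~\cite{Vickrey}, and Friesz et al.~\cite{Friesz93} formulated them on networks as a variational inequality; see~\cite{FH} for a survey. Without spillback their existence is well understood, both for point queues~\cite{KS,MW,HFY,CCL} and for LWR roads with unlimited queues at their entrances~\cite{BH}.

Much less is known with spillback. Szeto and Lo~\cite{SL} observed that physical queues can make travel times discontinuous. Han, Piccoli and Friesz~\cite{HPF} proved a continuity theorem for networks of merges and diverges under additional regularity assumptions. It does not provide the weak continuity that a fixed point argument over all departure rates requires. The closest result is due to Bressan and Nguyen~\cite{BN1,BN2}. They restore weak continuity by placing a buffer of positive size in every junction, and they obtain an equilibrium under the hypothesis that travel times are uniformly bounded. This hypothesis can fail in networks with directed cycles.

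Sering and Vargas Koch~\cite{SVK} need no buffers. They throttle all arcs entering a node by a single \emph{spillback factor}, which may be smaller than one only if an outgoing arc is saturated. With a variational inequality they construct equilibria, called Nash flows over time, phase by phase. Their setting has one origin-destination pair, a constant inflow rate and two fixed wave speeds per arc. It does not involve departure time choice or nonlinear fluxes.

\paragraph{Our contribution.}
We show that Nash flows over time with route and departure time choice exist in every LWR network of merges and diverges with strictly concave fluxes (Theorem~\ref{thm:main}). There are no buffers, the number of origins and destinations is arbitrary, and nothing is assumed about travel times. In acyclic networks the same holds for prescribed departure rates (Theorem~\ref{thm:fixed}). Buffered junctions of arbitrary degree may be added, which removes the travel time hypothesis of~\cite{BN2} for the costs considered here (Theorem~\ref{thm:BN}).

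From~\cite{SVK} we take the description of a junction by a spillback factor and a no slack condition, and the idea of passing lower bounds on outflow rates upstream. We approximate the factor by a function of a small buffer, as in~\cite{BN1}, and let the buffer vanish. Bressan and Nordli~\cite{BNo} carried out such a limit for Riemann problems. For general flows the limit violates the no slack condition. Our main new step is to show that this cannot happen for equilibria: they satisfy an entropy identity that survives the limit and forces the turning fractions to converge strongly. Entropy was used as a Lyapunov function for FIFO networks by Bramson~\cite{Bramson}, and a logarithmic potential for tolled Nash flows appears in~\cite{GRV}. Deriving strong convergence from strict convexity is a classical device~\cite{Visintin}. The second new step is a bound on the duration of the rush hour that excludes gridlock.

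\paragraph{Outline.}
Section~\ref{sec:roads} translates a road into cumulative counts and illustrates the difficulty by an example. Section~\ref{sec:model} defines the flow dynamics on networks. Section~\ref{sec:nash} states the main theorem and derives the entropy identity, and Section~\ref{sec:construction} proves the theorem. Sections~\ref{sec:fixed} and~\ref{sec:BN} treat prescribed departure rates and buffered junctions. Section~\ref{sec:outlook} lists what remains open. Technical proofs are collected in the appendix (Section~\ref{sec:appendix}).

\section{From Densities to Counts}\label{sec:roads}

\paragraph{Street model.}
A road has a length $L>0$, a jam density $\bar\rho>0$ and a flux $\Phi\in C^2([0,\bar\rho])$ with $\Phi''<0$ and $\Phi(0)=\Phi(\bar\rho)=0$. The density is an entropy solution of
\begin{equation}\label{eq:lwr}
\partial_t\rho+\partial_x\Phi(\rho)=0\qquad\text{on }\R\times(0,L).
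\end{equation}
The flux attains its maximum $\nu$, the \emph{capacity}, at the critical density $\rho^*$. A vehicle needs time at least $\tau\coloneqq L/\Phi'(0)$ to travel down the road, and a gap needs time at least $\eta\coloneqq L/|\Phi'(\bar\rho)|$ to travel up.

\paragraph{Arc model.}
A \emph{count} is a bounded, nondecreasing, Lipschitz continuous function on $\R$ that vanishes near $-\infty$. Its derivative is its \emph{rate} and is denoted by the corresponding lower case letter. All statements about rates are meant almost everywhere.

For $\xi\in\R$ let
\[K^\pm(\xi)\coloneqq\max_{0\le\rho\le\bar\rho}\bigl(\xi\,\Phi(\rho)\mp L\rho\bigr).\]
The maximizer is unique and differs from $\rho^*$. Hence $K^\pm$ is convex and continuously differentiable with derivative in $[0,\nu]$, and
\begin{equation}\label{eq:Kstrict}
K^\pm(\xi)>\nu\xi\mp L\rho^*.
\end{equation}
Moreover, $K^+$ vanishes exactly on $(-\infty,\tau]$ and $K^-$ is constant on $(-\infty,\eta]$.

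Let $F^+$ and $F^-$ count the vehicles that have entered and left the road. By the Lax formula, the number of vehicles that could have left and the number that could have entered by time $t$ are
\[U(t)\coloneqq\min_{s\in\R}\bigl(F^+(s)+K^+(t-s)\bigr)\quad\text{and}\quad W(t)\coloneqq\min_{s\in\R}\bigl(F^-(s)+K^-(t-s)\bigr).\]
Both functions are nondecreasing and $\nu$-Lipschitz. The minima are attained at some $s\le t-\tau$ and $s\le t-\eta$, respectively, and $U(t)\le F^+(t-\tau)$.

The pair $(F^+,F^-)$ is \emph{admissible} if $f^\pm\le\nu$, $F^-\le U$ and $F^+\le W$. The road \emph{has a queue} when $F^-<U$, and it is \emph{full} when $F^+=W$. Its \emph{demand} and \emph{supply} are
\[D\coloneqq\begin{cases}\nu&\text{if there is a queue,}\\ U'&\text{otherwise,}\end{cases}\qquad
S\coloneqq\begin{cases}W'&\text{if the road is full,}\\ \nu&\text{otherwise.}\end{cases}\]
Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. So $f^-\le D$, with equality when there is no queue, and $f^+\le S$, with equality when the road is full. This is the familiar variational form of the street model, as we record next.

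\begin{proposition}\label{prop:pde}
For every admissible pair there is an entropy solution $\rho$ of \eqref{eq:lwr} that vanishes at early times and whose traces $\rho_0,\rho_L$ at the two ends of the road satisfy
\[f^+=\Phi(\rho_0),\quad f^-=\Phi(\rho_L),\quad S=\Phi(\max\{\rho_0,\rho^*\}),\quad D=\Phi(\min\{\rho_L,\rho^*\}).\]
\end{proposition}

We will use three properties of admissible pairs. The third one depends on strict concavity.

\begin{lemma}\label{lem:road}
Let $(F^+,F^-)$ be admissible.
\begin{enumerate}
\item If the road is full at time $t$, then $F^+(t)-F^-(t)\ge L\rho^*$.
\item Let $0<b\le\nu$. If $f^-\ge b$ whenever there is a queue before time $t_1$, then $S\ge b$ before time $t_1+\eta$.
\item Let admissible pairs $(F^{+,n},F^{-,n})$ converge uniformly to $(F^+,F^-)$. Then for almost all $t$,
\[(U^n)'(t)\to U'(t),\qquad \liminf_n D^n(t)\ge f^-(t),\qquad \liminf_n S^n(t)\ge f^+(t).\]
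If $f^-(t)<D(t)$, then $D^n(t)=D(t)=\nu$ for large $n$. If $f^+(t)<S(t)$, then $S^n(t)=S(t)=\nu$ for large $n$.
\end{enumerate}
\end{lemma}
Both statements are proved in the appendix.

\paragraph{Introductory example.}
The following effect is of the kind found in~\cite{BY}. A road of capacity $2$ has a queue and splits into two roads of capacity $1$ that are not full. Suppose that the vehicles come in platoons that turn left and right alternately. By FIFO only one exit is in use at any time, so the throughput is $1$. As the platoons get shorter, the two exit rates $a_1,a_2$ converge weakly to $\frac12$. In the limit the traffic is evenly mixed and ought to pass at rate $2$, but it still passes at rate $1$. Vehicles wait although both exits have room.

The quantity $\sum_j a_j\log\frac{a_j}{a_1+a_2}$ detects this failure. It equals $0$ along the sequence and $-\log2$ in the limit. We will show that its integral cannot drop in this way along a sequence of equilibria.

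\section{Network Model}\label{sec:model}

Let $G=(V,E)$ be a finite directed graph without loops. Every arc $e$ is a road as above, and its data carry the index $e$. An \emph{origin} has one outgoing and no incoming arc, and a \emph{destination} has one incoming and no outgoing arc. Every other node is a \emph{junction}. It is either a \emph{merge}, with at least one incoming and exactly one outgoing arc, or a \emph{diverge}, with exactly one incoming and at least two outgoing arcs. Larger intersections can be assembled from these by turning lanes of positive length.

Every arc entering a junction has a \emph{priority} $p_e\ge\nu_e$, where $p_e=\nu_e$ at diverges. Only the ratios of the priorities at a merge will matter, so the lower bound is a normalization. We write $\numin$, $\nu_{\max}$ and $\eta_{\min}$ for the extreme values over all arcs.

There are finitely many groups of drivers. Group $k$ has a mass $M_k>0$, an origin and a destination, and the set $\paths_k$ of paths between them is nonempty. Let $\paths$ be the disjoint union of the sets $\paths_k$, and let $M\coloneqq\sum_kM_k$.

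\paragraph{Flows over time.}
For $e\in P\in\paths$ let $A_{P,e}$ count the vehicles on path $P$ that have reached the tail of $e$, and let $F^-_{P,e}$ count those that have left $e$. Let $A_e$ and $F_e^-$ be the sums over all $P\ni e$, and let $F_e^+$ count the vehicles that have entered $e$. These counts form a \emph{flow over time} if the following holds.
\begin{itemize}
\item \emph{Conservation:} $A_{P,e'}=F^-_{P,e}$ whenever $e'$ follows $e$ on $P$.
\item \emph{FIFO condition:} There are nondecreasing $1$-Lipschitz functions $\Gamma_{P,e}$ with $A_{P,e}=\Gamma_{P,e}\circ A_e$ and $F^-_{P,e}=\Gamma_{P,e}\circ F^-_e$.
\item \emph{Road condition:} $(F_e^+,F_e^-)$ is admissible, and $F_e^-=U_e$ if $e$ ends in a destination.
\item \emph{Entrance condition:} $F_e^+\le A_e$, and $f_e^+=S_e$ whenever $F_e^+<A_e$.
\end{itemize}
The \emph{departures} on $P$ are $H_P\coloneqq A_{P,e}$ for the first arc $e$ of $P$. The \emph{arrivals} are $Y_P\coloneqq F^-_{P,e}$ for the last arc. A flow is \emph{complete} if all rates vanish outside a bounded interval and $Y_P(\infty)=H_P(\infty)$ for all $P$.

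We recall the reflection formula. For a count $X$ and a bounded measurable $u\ge0$, the function
\begin{equation}\label{eq:reflection}
\mathcal R[X,u](t)\coloneqq\min_{s\le t}\Bigl(X(s)+\int_s^tu\Bigr)
\end{equation}
is the unique count that is at most $X$, has rate at most $u$, and has rate $u$ whenever it is smaller than~$X$. Thus the entrance condition, together with $F_e^+\le W_e$ and $f_e^+\le\nu_e$, is equivalent to
\begin{equation}\label{eq:entrance}
F_e^+=\mathcal R[\min\{A_e,W_e\},\nu_e].
\end{equation}
It follows that a uniform limit of flows over time with uniformly bounded rates is a flow over time. For the FIFO condition, apply the Arzel\`a--Ascoli theorem to the functions $\Gamma_{P,e}$.

\paragraph{Feasibility.}
A flow over time is \emph{feasible} if every junction $v$ satisfies three conditions, of which the last two are adapted from~\cite{SVK}.
\begin{itemize}
\item \emph{No buffer condition:} $F_e^+=A_e$ for all $e\in\delta^+(v)$.
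\item \emph{Fair allocation condition:} For almost every $t$ there is a \emph{spillback factor} $c_v(t)\in(0,1]$ with
\begin{equation}\label{eq:fair}
f_e^-(t)=\min\{D_e(t),\,c_v(t)\,p_e\}\qquad\text{for all }e\in\delta^-(v).
\end{equation}
\item \emph{No slack condition:} For almost every $t$, if $f_e^-(t)<D_e(t)$ for some $e\in\delta^-(v)$, then $f_j^+(t)=S_j(t)$ for some $j\in\delta^+(v)$.
\end{itemize}
So vehicles can wait outside the roads only at their origins. At a merge these conditions are Daganzo's priority rule. At a diverge with positive supplies and turning fractions $\alpha_j$ they are the FIFO rule $f_e^-=\min\{D_e,\min_jS_j/\alpha_j\}$. All supplies will be positive in the flows we construct.

\paragraph{Travel and arrival times.}
A driver who reaches the tail of $e$ at time $t$ can neither exceed the free flow speed nor overtake. As in~\cite{BH}, the \emph{exit time} is therefore
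\[T_e(t)\coloneqq\inf\{s\ge t+\tau_e \mid F_e^-(s)\ge A_e(t)\}.\]
For a path $P$, let $T_P$ be the composition of the exit times along $P$. Since $T_e$ is nondecreasing, walks with cycles are never faster than paths. We have $F_e^-(t+\tau_e)\le A_e(t)$, so $F_e^-(T_e(t))=A_e(t)$ whenever $T_e(t)$ is finite. If all exit times are finite, as they are in a complete flow, the FIFO condition gives
\begin{equation}\label{eq:YT}
Y_P\circ T_P=H_P.
\end{equation}

For $b>0$ we call $e$ \emph{$b$-draining} on an interval if, on this interval, $f_e^+\ge b$ whenever $F_e^+<A_e$ and $f_e^-\ge b$ whenever $e$ has a queue. For $m\ge0$ let $\omega_{e,b}(m)\coloneqq2m/b+\xi$, where $\xi\ge0$ solves $K_e^+(\tau_e+\xi)=m$. Note that $\omega_{e,b}(m)\to0$ as $m\to0$.

\begin{lemma}\label{lem:exit}
\leavevmode
\begin{enumerate}
\item Let $s\ge t+\tau_e$ and $F_e^-(s)\ge A_e(t)-m$. If $e$ is $b$-draining on $[t,s+\omega_{e,b}(m)]$, then $T_e(t)\le s+\omega_{e,b}(m)$.
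\item Suppose that flows in which all arcs are $b$-draining on $\R$, for a common $b$, converge uniformly to a complete flow. Then $T_P$ is continuous and $T_P^n\to T_P$ locally uniformly for all $P$.
\end{enumerate}
\end{lemma}
The proof is in the appendix. If the total mass is $M$, then $A_e\le M$, and (i) applies with $s=t+\tau_e$ and $m=M$. Thus a driver spends at most $\tau_e+\omega_{e,b}(M)$ on a $b$-draining arc.

\section{Nash Flows Over Time and Their Entropy}\label{sec:nash}

\paragraph{Costs.}
A driver of group $k$ who departs at time $\theta$ and arrives at time $t$ pays $\varphi_k(\theta)+\psi_k(t)$. The functions $\varphi_k,\psi_k\colon\R\to\R$ are continuous and piecewise $C^1$, with finitely many pieces on bounded intervals. We assume that there is a $\kappa\ge1$ with
\begin{equation}\label{eq:cost}
0<-\varphi_k'(\theta)\le\kappa\,\psi_k'(t)\quad\text{for all }\theta,t,\qquad\text{and}\qquad\lim_{|t|\to\infty}\bigl(\varphi_k(t)+\psi_k(t)\bigr)=\infty.
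\end{equation}
At a kink this refers to both one-sided derivatives. An example is Vickrey's cost
$w(t-\theta)+w_1(t^*-t)^++w_2(t-t^*)^+$ with a desired arrival time $t^*$ and the usual conditions $0<w_1<w$ and $w_2>0$.

\paragraph{Nash flows over time.}
For $P\in\paths_k$ let $C_P(\theta)\coloneqq\varphi_k(\theta)+\psi_k(T_P(\theta))$. A complete flow over time satisfies the \emph{Nash condition} if for every group $k$ we have $\sum_{P\in\paths_k}H_P(\infty)=M_k$ and there is a number $\pi_k$ such that, for all $P\in\paths_k$,
\[C_P\ge\pi_k\ \text{ on }\R\qquad\text{and}\qquad C_P=\pi_k\ \text{ almost everywhere on }\{h_P>0\}.\]
A \emph{Nash flow over time} is a complete feasible flow that satisfies the Nash condition.

\begin{theorem}\label{thm:main}
For every network as in Section~\ref{sec:model} and all costs satisfying \eqref{eq:cost} there exists a Nash flow over time. Its supplies are bounded below by a positive constant.
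\end{theorem}

A driver of group $k$ who departs at $\theta$ pays exactly $\pi_k$ when arriving at time
\begin{equation}\label{eq:Theta}
\Theta_k(\theta)\coloneqq\psi_k^{-1}\bigl(\pi_k-\varphi_k(\theta)\bigr).
\end{equation}
By \eqref{eq:cost}, $\psi_k$ is a bijection of $\R$, and $\Theta_k$ is increasing, $\kappa$-Lipschitz and locally bi-Lipschitz.

\begin{lemma}\label{lem:schedule}
Consider a complete flow and a nondecreasing function $\Theta\le T_P$ that equals $T_P$ almost everywhere on $\{h_P>0\}$. Then $Y_P\circ\Theta=H_P$. In particular, the Nash condition implies
\begin{equation}\label{eq:schedule}
Y_P\circ\Theta_k=H_P\qquad\text{for all $k$ and all }P\in\paths_k.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:YT} we have $Y_P\circ\Theta\le H_P$. If $H_P(\theta)>0$, there are times $\theta'\le\theta$ with $\Theta(\theta')=T_P(\theta')$ and $H_P(\theta')$ arbitrarily close to $H_P(\theta)$. For these, $Y_P(\Theta(\theta))\ge Y_P(T_P(\theta'))=H_P(\theta')$.
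\end{proof}

\paragraph{Entropy.}
For a bounded function $u\ge0$ with bounded support let $\Ent(u)\coloneqq\int u\log u$, where $0\log0=0$. The \emph{entropy of a node} $v$ in a complete flow is
\[\cE_v\coloneqq\sum_{e\in\delta^+(v)}\Ent(a_e)-\sum_{e\in\delta^-(v)}\Ent(f_e^-).\]
The next lemma says that the degree of mixing in a stream depends only on the order of its vehicles.

\begin{lemma}\label{lem:mixing}
Let $X$ be a count whose rate has bounded support, and let $X=\sum_PX_P$, where $X_P=\Gamma_P\circ X$ with nondecreasing Lipschitz functions $\Gamma_P$. Then
\[\sum_P\Ent(x_P)-\Ent(x)=\sum_P\int_0^{X(\infty)}\Gamma_P'\log\Gamma_P'.\]
\end{lemma}
\begin{proof}
The chain rule gives $x_P=\Gamma_P'(X)\,x$, where the right side is read as $0$ if $x=0$. Hence $x_P\log x_P=x_P\log x+x\cdot(\Gamma_P'\log\Gamma_P')(X)$. Sum over $P$, integrate, and substitute $X(t)$ as the variable of integration.
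\end{proof}

\begin{lemma}[Entropy identity]\label{lem:entropy}
Every complete flow over time that satisfies \eqref{eq:schedule}, whether feasible or not, fulfills
\[\sum_{v\in V}\cE_v=\sum_k\sum_{P\in\paths_k}\int h_P\log\Theta_k'.\]
\end{lemma}
\begin{proof}
The counts $A_e$ and $F_e^-$ have the same total mass and are decomposed by the same functions $\Gamma_{P,e}$. Lemma~\ref{lem:mixing} therefore gives
$\Ent(a_e)-\Ent(f_e^-)=\sum_{P\ni e}\bigl(\Ent(a_{P,e})-\Ent(f^-_{P,e})\bigr)$.
We sum over all arcs. By conservation the right side telescopes along each path, so every complete flow satisfies
\begin{equation}\label{eq:telescope}
\sum_{v\in V}\cE_v=\sum_{P\in\paths}\bigl(\Ent(h_P)-\Ent(y_P)\bigr).
\end{equation}
By \eqref{eq:schedule} we have $h_P=y_P(\Theta_k)\,\Theta_k'$, and $y_P$ vanishes outside the range of $\Theta_k$ because $Y_P(\infty)=H_P(\infty)$. A substitution yields $\Ent(h_P)=\Ent(y_P)+\int h_P\log\Theta_k'$.
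\end{proof}

The right side of the identity is linear in the departure rates, so it behaves well under weak limits.

\section{Construction of Nash Flows Over Time}\label{sec:construction}

We first find equilibria for junctions with small buffers. We then bound their duration independently of the buffer size and pass to the limit.

\paragraph{$\eps$-Flows.}
Let $\eps>0$. For a flow over time and a junction $v$ put
\begin{equation}\label{eq:buffer}
Q_v\coloneqq\max_{j\in\delta^+(v)}\bigl(A_j-F_j^+\bigr)\qquad\text{and}\qquad c_v\coloneqq\exp(-Q_v/\eps).
\end{equation}
An \emph{$\eps$-flow} is a flow over time of total mass $M$ that satisfies \eqref{eq:fair} with these factors. The entrance condition shows that, at almost every time with $Q_v>0$,
\begin{equation}\label{eq:Qprime}
Q_v'=a_j-S_j\qquad\text{for some }j\in\delta^+(v).
\end{equation}
We set $c_w\coloneqq1$ for destinations $w$. An arc $e$ with head $w$ has outflow rate at least $c_w\numin$ while it has a queue. So for $b\in(0,1]$, Lemma~\ref{lem:road}~(ii) gives
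\begin{equation}\label{eq:upstream}
c_w\ge b\ \text{ before time }t\quad\Longrightarrow\quad S_e\ge b\,\numin\ \text{ before time }t+\eta_e.
\end{equation}
In particular, if all factors are always at least $b$, then all arcs are $b\numin$-draining on $\R$.

\begin{lemma}\label{lem:loading}
Fix $\eps>0$. For bounded departure rates $h=(h_P)_{P\in\paths}$ with bounded support and total mass $M$ there is exactly one $\eps$-flow. It is complete, each $T_P$ is continuous, and $T_P(\theta)\le\theta+\tau_\eps$ for a constant $\tau_\eps$ independent of $h$. If such rates $h^n$ are uniformly bounded, vanish outside a common bounded interval and converge weakly to $h$, then $T_P^n\to T_P$ locally uniformly.
\end{lemma}
This is a variant of the well-posedness theorem of~\cite{BN1}. The appendix contains a short proof. The following bounds do not depend on $\eps$.

\begin{lemma}\label{lem:lower}
Let $\gamma\coloneqq\numin/(2\sum_ep_e)$, where $p_e\coloneqq\nu_e$ for arcs entering a destination. There is a constant $\tau^*>0$ such that the following holds for all $\eps$ and all $\eps$-flows.
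\begin{enumerate}
\item If nobody departs before $t_0$, then $c_v\ge\gamma^i$ on $(-\infty,t_0+i\eta_{\min}]$ for all junctions $v$ and all integers $i\ge0$.
\item If $G$ is acyclic, then $c_v\ge\gamma^{|V|}$ on $\R$ for all junctions $v$.
\item If no arc is full during $[s-\tau^*,s+\tau^*]$, then $T_P(s)\le s+\tau^*$ for all $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The total rate into a junction $v$ is at most $c_v\sum_ep_e$. By \eqref{eq:Qprime}, for $b\in(0,1]$ and almost all times,
\begin{equation}\label{eq:drift}
c_v\le\gamma b\ \text{ and }\ S_j\ge b\numin\text{ for all }j\in\delta^+(v)\quad\Longrightarrow\quad Q_v'\le-b\numin/2.
\end{equation}
So $c_v$ cannot fall below $\gamma b$ as long as these supply bounds hold. Alternating this observation with \eqref{eq:upstream} proves (i) by induction on $i$. It proves (ii) by induction over the nodes in reverse topological order.

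For (iii) let $\tau^*\coloneqq2M/\numin+\sum_e\bigl(\tau_e+\omega_{e,\gamma\numin}(M)\bigr)$. During $[s-\tau^*,s+\tau^*]$ every supply equals the capacity, so \eqref{eq:drift} applies with $b=1$. Since $Q_v\le M$, the factor $c_v$ is at least $\gamma$ at some time in $[s-\tau^*,s]$, and it stays so until $s+\tau^*$. Hence all arcs are $\gamma\numin$-draining on $[s,s+\tau^*]$. Now apply Lemma~\ref{lem:exit}~(i) to the arcs of $P$ in turn.
\end{proof}

\paragraph{Equilibria with buffers.}
We solve a variational inequality on a truncated set of departure rates and check that the truncation has no effect. Bounds on departure rates of this type appear in~\cite{BH,HFY}.

\begin{lemma}\label{lem:epsnash}
For every $\eps>0$ there is an $\eps$-flow that satisfies the Nash condition and has departure rates at most $\bar h\coloneqq\kappa\nu_{\max}+1$.
\end{lemma}
\begin{proof}
Let $\Lambda_0\coloneqq M/\bar h+1$ and $\bar\pi_k\coloneqq\varphi_k(0)+\psi_k(\Lambda_0+\tau_\eps)$. Choose $\Lambda\ge\Lambda_0$ such that $\varphi_k(\theta)+\psi_k(\theta)>\bar\pi_k$ for all $k$ and all $|\theta|\ge\Lambda$. The set
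\[\mathcal X\coloneqq\Bigl\{h\in L^2([-\Lambda,\Lambda])^{\paths}\Bigm|0\le h_P\le\bar h,\ \ \sum_{P\in\paths_k}\int h_P=M_k\text{ for all }k\Bigr\}\]
is nonempty and convex, and it is compact and metrizable in the weak topology. Assign to $h\in\mathcal X$ the set of minimizers $g\in\mathcal X$ of $\sum_P\int C_Pg_P$, where $C_P$ is the cost in the $\eps$-flow of $h$. These sets are nonempty and convex, and by Lemma~\ref{lem:loading} the correspondence has a closed graph. Such a correspondence on a compact convex subset of a locally convex Hausdorff space has a fixed point~\cite{Glicksberg}. It satisfies
\begin{equation}\label{eq:VI}\tag{VI}
\sum_{P\in\paths}\int C_P\,(g_P-h_P)\ge0\qquad\text{for all }g\in\mathcal X.
\end{equation}

Let $\pi_k$ be the largest of the essential suprema of $C_P$ on $\{h_P>0\}$, $P\in\paths_k$. Then $h_P=\bar h$ almost everywhere on $\{C_P<\pi_k\}\cap[-\Lambda,\Lambda]$, since otherwise moving mass to this set would contradict \eqref{eq:VI}. As $\bar h\Lambda_0>M$, there is a $\theta\in[0,\Lambda_0]$ with $\pi_k\le C_P(\theta)\le\bar\pi_k$. Consequently $C_P(\theta)>\pi_k$ for $|\theta|\ge\Lambda$.

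It remains to show that the open set $\{C_P<\pi_k\}$ is empty. Otherwise it has a component $(\theta_1,\theta_2)\subseteq(-\Lambda,\Lambda)$, and $T_P=\Theta_k$ at both endpoints. With \eqref{eq:YT} we get
\[\bar h\,(\theta_2-\theta_1)=Y_P(\Theta_k(\theta_2))-Y_P(\Theta_k(\theta_1))\le\nu_{\max}\,\kappa\,(\theta_2-\theta_1),\]
contrary to the choice of $\bar h$.
\end{proof}

\paragraph{No gridlock.}
In a network with cycles, $\tau_\eps$ may tend to infinity as $\eps\to0$. The duration of an equilibrium nevertheless stays bounded. The reason is that travel times can grow only at a limited rate, so a jam that lasts long has to be sustained by many successive sets of vehicles.

\begin{lemma}\label{lem:horizon}
There is a compact interval $I$, independent of $\eps$, outside of which all rates vanish in every $\eps$-flow that satisfies the Nash condition. The numbers $\pi_k$ are bounded independently of $\eps$.
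\end{lemma}
\begin{proof}
Let $H\coloneqq\sum_PH_P$, $Y\coloneqq\sum_PY_P$ and $m_0\coloneqq\min_eL_e\rho_e^*$. Since $H-Y=\sum_e(A_e-F_e^-)$, Lemma~\ref{lem:road}~(i) gives $H(t)\ge Y(t)+m_0$ whenever some arc is full at time $t$.

Call a time $s$ \emph{quiet} if $T_P(s)\le s+\tau^*$ for all $P$. By Lemma~\ref{lem:lower}~(iii), all sufficiently early times are quiet. Let $s$ be quiet. Then $\Theta_k(s)\le s+\tau^*$ for all $k$. Since $\Theta_k$ is $\kappa$-Lipschitz, \eqref{eq:schedule} yields
\[Y(s+\tau^*+\kappa d)\ge H(s+d)\qquad\text{for all }d\ge0.\]
Define $d_0\coloneqq0$ and $d_{i+1}\coloneqq\tau^*+\kappa(d_i+2\tau^*)$. If some arc is full at some time in $[s+d_i,s+d_i+2\tau^*]$, then
\[Y(s+d_{i+1})\ge H(s+d_i+2\tau^*)\ge Y(s+d_i)+m_0.\]
As $Y\le M$, this cannot happen for all $i=0,\dots,i^*$, where $i^*\coloneqq\lfloor M/m_0\rfloor$. For one of these indices, $s+d_i+\tau^*$ is therefore quiet by Lemma~\ref{lem:lower}~(iii).

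So every quiet time is followed by another one at a distance between $\tau^*$ and $d^*\coloneqq d_{i^*}+\tau^*$. Hence $[-d^*,0]$ contains a quiet time, and $\pi_k\le\varphi_k(-d^*)+\psi_k(\tau^*)$. Finally, if $C_P(\theta)=\pi_k$, then both $t=\theta$ and $t=T_P(\theta)$ satisfy $\varphi_k(t)+\psi_k(t)\le\pi_k$. By \eqref{eq:cost}, this bounds $\pi_k$ from below and confines all departures and arrivals to a fixed compact interval.
\end{proof}

\paragraph{Vanishing buffers.}
Take $\eps_n\to0$ and the corresponding flows from Lemma~\ref{lem:epsnash}, marked by an upper index $n$. Their rates are uniformly bounded and vanish outside $I$. After passing to a subsequence, all counts converge uniformly and $\pi_k^n\to\pi_k$. All rates then converge weakly-$*$ in $L^\infty(I)$. The limit, written without an index, is a complete flow over time. It satisfies \eqref{eq:schedule}, where $\Theta_k$ is defined by \eqref{eq:Theta}.

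Outside $I$ we have $c_v^n=1$. By Lemma~\ref{lem:lower}~(i) there is thus a $c_0>0$ with $c_v^n\ge c_0$ on $\R$ for all $n$ and $v$. This has three consequences.
\begin{itemize}
\item[(a)] $Q_v^n\le\eps_n\log(1/c_0)\to0$, so the limit satisfies the no buffer condition.
\item[(b)] All arcs are $c_0\numin$-draining on $\R$ in every flow of the sequence.
\item[(c)] If $e$ has a queue at time $t$ in the limit, it has one for all large $n$. By weak convergence, $f_e^-\ge c_0\numin$ whenever $e$ has a queue. Lemma~\ref{lem:road}~(ii) gives $S_e\ge c_0\numin$.
\end{itemize}
We now verify the fair allocation and no slack conditions, starting with merges. There \eqref{eq:fair} is the optimality condition of a strictly convex quadratic program, with $1-c_v$ as the multiplier of the supply constraint. This suggests the following estimate.

\begin{lemma}\label{lem:merge}
Let $v$ be a merge. Then $f_e^{-,n}\to f_e^-$ in $L^2$ for all $e\in\delta^-(v)$, and the limit satisfies the fair allocation and no slack conditions at $v$.
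\end{lemma}
\begin{proof}
Let $j$ be the outgoing arc. We write $f_e^n,f_e,c^n,Q^n$ for $f_e^{-,n},f_e^-,c_v^n,Q_v^n$. By \eqref{eq:fair}, either $f_e^n=c^np_e$, or $f_e^n=D_e^n$ and $-1\le f_e^n/p_e-c^n\le0$. In both cases
\begin{equation}\label{eq:merge1}
\Bigl(\frac{f_e^n}{p_e}-c^n\Bigr)(f_e^n-f_e)\le(f_e-D_e^n)^+.
\end{equation}
We have $\sum_ef_e^n=a_j^n$, and $\sum_ef_e=f_j^+$ by (a). If $c^n<1$, then $a_j^n=(Q^n)'+S_j^n$ by \eqref{eq:Qprime}. Hence
\begin{equation}\label{eq:merge2}
(c^n-1)\sum_{e\in\delta^-(v)}(f_e^n-f_e)\le(c^n-1)(Q^n)'+(f_j^+-S_j^n)^+.
\end{equation}
The integral of $(c^n-1)(Q^n)'$ over $I$ is zero, because $c^n$ is a function of $Q^n$ and $Q^n$ vanishes at both ends of $I$. The positive parts in \eqref{eq:merge1} and \eqref{eq:merge2} are bounded and tend to zero almost everywhere by Lemma~\ref{lem:road}~(iii). Adding the inequalities gives
\[\limsup_n\sum_{e\in\delta^-(v)}\int_I\Bigl(\frac{f_e^n}{p_e}-1\Bigr)(f_e^n-f_e)\le0.\]
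By weak convergence, $\int_I(f_e/p_e-1)(f_e^n-f_e)\to0$. Subtracting yields $\sum_e\int_I(f_e^n-f_e)^2/p_e\to0$.

Pass to a subsequence with $f_e^n\to f_e$ almost everywhere, and let $c_v\coloneqq\limsup_nc^n\in[c_0,1]$. Then $f_e\le c_vp_e$. If $e$ has no queue, then $f_e=D_e$. If it has a queue, then $f_e^n=\min\{\nu_e,c^np_e\}$ for large $n$, and so $f_e=\min\{\nu_e,c_vp_e\}$. This proves \eqref{eq:fair}.

Let $Z\subseteq I$ be the set of times at which $f_j^+<S_j$ and $f_e<D_e$ for some $e\in\delta^-(v)$. At almost every such time, $f_e^n<D_e^n=\nu_e\le p_e$ for large $n$. Then $c^n<1$, so $Q^n>0$ and $f_j^{+,n}=S_j^n=\nu_j$. By weak convergence, $f_j^+=\nu_j$ almost everywhere on $Z$. Since $f_j^+<S_j\le\nu_j$ on $Z$, the set $Z$ is null. Outside $I$ there are no queues.
\end{proof}

For a diverge $v$ with incoming arc $e$, define the \emph{turning fractions} of the limit by $\alpha_j\coloneqq a_j/f_e^-$ for $j\in\delta^+(v)$. Where $f_e^-=0$ we set $\alpha_j\coloneqq1/|\delta^+(v)|$. The vector $\alpha^n$ is defined in the same way. The next lemma excludes the behavior of the introductory example.

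\begin{lemma}\label{lem:turning}
At every diverge, $a_j^n-\alpha_jf_e^{-,n}\to0$ in $L^1$ for all $j\in\delta^+(v)$.
\end{lemma}
\begin{proof}
We first show that $\liminf_n\cE_v^n\ge\cE_v$ for every node $v$. At a merge, all rates occurring in $\cE_v^n$ converge in $L^2$ by Lemma~\ref{lem:merge}. At a destination, $f_e^{-,n}=(U_e^n)'$ converges almost everywhere by Lemma~\ref{lem:road}~(iii). The rates are uniformly bounded, so $\cE_v^n\to\cE_v$ in both cases. At an origin, the claim is the weak lower semicontinuity of the convex functional $\Ent$.

At a diverge we have $\cE_v=\int\sum_ja_j\log\alpha_j$. For $\sigma\in(0,1)$ let $\beta_j\coloneqq(1-\sigma)\alpha_j+\sigma/|\delta^+(v)|$. Pinsker's inequality $\sum_j\alpha_j^n\log(\alpha_j^n/\beta_j)\ge\frac12\|\alpha^n-\beta\|_1^2$ gives
\[\cE_v^n\ge\int\sum_ja_j^n\log\beta_j+\frac12\int f_e^{-,n}\,\|\alpha^n-\beta\|_1^2.\]
Since $\log\beta_j$ is bounded, the first integral converges to $\int\sum_ja_j\log\beta_j\ge\cE_v+M\log(1-\sigma)$. Thus
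\begin{equation}\label{eq:pinsker}
\cE_v^n\ge\cE_v+M\log(1-\sigma)+\frac12\int f_e^{-,n}\,\|\alpha^n-\beta\|_1^2-o(1).
\end{equation}
Letting $n\to\infty$ and then $\sigma\to0$ proves the claim for diverges.

The derivatives $(\Theta_k^n)'=-\varphi_k'/\psi_k'(\Theta_k^n)$ lie between two positive constants on $I$ and converge to $\Theta_k'$ almost everywhere. Hence $\int h_P^n\log(\Theta_k^n)'\to\int h_P\log\Theta_k'$. Lemma~\ref{lem:entropy} applies to each flow of the sequence and also to the limit, so $\sum_v\cE_v^n\to\sum_v\cE_v$. Together with the lower bounds above, this forces $\cE_v^n\to\cE_v$ for every single node.

At a diverge, \eqref{eq:pinsker} now gives $\limsup_n\int f_e^{-,n}\|\alpha^n-\beta\|_1^2\le-2M\log(1-\sigma)$. We have $\int f_e^{-,n}\le M$ and $\|\beta-\alpha\|_1\le2\sigma$. By the Cauchy--Schwarz inequality,
\[\limsup_n\int f_e^{-,n}\,\|\alpha^n-\alpha\|_1\le M\sqrt{-2\log(1-\sigma)}+2\sigma M.\]
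Let $\sigma\to0$.
\end{proof}

\begin{lemma}\label{lem:diverge}
The limit satisfies the fair allocation and no slack conditions at every diverge.
\end{lemma}
\begin{proof}
Let $v$ be a diverge with incoming arc $e$. If $f_e^-=D_e$, take $c_v=1$. Otherwise $e$ has a queue, and we take $c_v=f_e^-/\nu_e$, which is positive by (c). This proves \eqref{eq:fair}.

Let $Z\subseteq I$ be the set of times with $f_e^-<D_e$ and $f_j^+<S_j$ for all $j\in\delta^+(v)$. On $Z$ we have $f_e^-<\nu_e$ and $\alpha_jf_e^-<\nu_j$ for all $j$. So $Z$ is the union, over all rational $\lambda\in(0,1)$, of the sets
\[Z_\lambda\coloneqq\{t\in Z\mid f_e^-(t)<\lambda\nu_e\text{ and }\zeta_\lambda(t)>0\},\qquad\text{where }\zeta_\lambda\coloneqq\min_{j\in\delta^+(v)}(\nu_j-\alpha_j\lambda\nu_e).\]
We show that each $Z_\lambda$ is null. Let $Z^n\subseteq Z_\lambda$ be the subset on which $D_e^n=\nu_e$ and $S_j^n=\nu_j$ for all $j$. By Lemma~\ref{lem:road}~(iii), the measure of $Z_\lambda\setminus Z^n$ tends to zero. On $Z^n$ we have $f_e^{-,n}=c_v^n\nu_e$.

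Let $\chi_n$ be the indicator function of $\{c_v^n<\lambda\}$. By \eqref{eq:Qprime}, almost everywhere on $Z^n$,
\begin{equation}\label{eq:chi}
\chi_n\,(Q_v^n)'\le\sum_{j\in\delta^+(v)}|a_j^n-\alpha_jf_e^{-,n}|-\chi_n\zeta_\lambda.
\end{equation}
The left side is uniformly bounded. It is the derivative of $(Q_v^n+\eps_n\log\lambda)^+$, which tends to zero uniformly. Hence it tends to zero weakly-$*$. Integrating \eqref{eq:chi} and using Lemma~\ref{lem:turning}, we obtain $\int_{Z_\lambda}\chi_n\zeta_\lambda\to0$. As $\zeta_\lambda>0$ on $Z_\lambda$, it follows that $\chi_n\to0$ in measure on $Z_\lambda$. Therefore
\[\int_{Z_\lambda}f_e^-=\lim_n\int_{Z_\lambda}f_e^{-,n}\ge\lambda\nu_e\,|Z_\lambda|.\]
Since $f_e^-<\lambda\nu_e$ on $Z_\lambda$, this set is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The limit flow is complete and carries the mass $M_k$ for each group. It is feasible by (a) and Lemmas~\ref{lem:merge} and~\ref{lem:diverge}, and its supplies are bounded below by (c). By (b) and Lemma~\ref{lem:exit}~(ii), the costs $C_P^n$ converge to $C_P$ locally uniformly. So for $P\in\paths_k$ we have $C_P\ge\pi_k$ on $\R$ and
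\[\int h_P\,(C_P-\pi_k)=\lim_n\int h_P^n\,(C_P^n-\pi_k^n)=0.\]
This is the Nash condition.
\end{proof}

\section{Prescribed Departure Rates}\label{sec:fixed}

Suppose now that drivers choose only their routes. Group $k$ departs at a given bounded measurable rate $r_k\ge0$ with bounded support and integral $M_k$. Its earliest arrival time is $\ell_k\coloneqq\min_{P\in\paths_k}T_P$. Drivers can no longer avoid gridlock by leaving earlier, so we consider acyclic networks.

\begin{theorem}\label{thm:fixed}
If $G$ is acyclic, there is a complete feasible flow over time such that $\sum_{P\in\paths_k}h_P=r_k$ and $T_P=\ell_k$ almost everywhere on $\{h_P>0\}$, for all $k$ and all $P\in\paths_k$. Its supplies are bounded below by a positive constant.
\end{theorem}
\begin{proof}
Solve \eqref{eq:VI} as before, with $T_P$ in place of $C_P$, on the set of all $h\ge0$ with $\sum_{P\in\paths_k}h_P=r_k$ for all $k$. This gives $\eps$-flows with the required equilibrium property. By Lemma~\ref{lem:lower}~(ii), \eqref{eq:upstream} and Lemma~\ref{lem:exit}~(i), their travel times are bounded independently of $\eps$. So we obtain a complete limit flow with the properties (a) to (c), and Lemma~\ref{lem:merge} holds for it.

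Only the use of the entropy identity in Lemma~\ref{lem:turning} has to be changed. Let $R_k$ be the count with rate $r_k$, and let $Y_k^n\coloneqq\sum_{P\in\paths_k}Y_P^n$. For $P\in\paths_k$ we can write $H_P^n=\Gamma_P^n\circ R_k$ with a nondecreasing $1$-Lipschitz function $\Gamma_P^n$. Lemma~\ref{lem:schedule} gives $Y_P^n\circ\ell_k^n=H_P^n$, and thus $Y_k^n\circ\ell_k^n=R_k$. The function $\ell_k^n$ is continuous and at bounded distance from the identity, so it is onto. It follows that $Y_P^n=\Gamma_P^n\circ Y_k^n$. Along a subsequence, both representations by $\Gamma_P^n$ pass to the limit. By Lemma~\ref{lem:mixing} and \eqref{eq:telescope}, the identity
\[\sum_{v\in V}\cE_v+\sum_k\Ent(y_k)=\sum_k\Ent(r_k)\]
holds for each flow of the sequence and for the limit. Its right side does not depend on $n$, and $\liminf_n\Ent(y_k^n)\ge\Ent(y_k)$ by convexity. So again $\cE_v^n\to\cE_v$ for all $v$, and Lemmas~\ref{lem:turning} and~\ref{lem:diverge} follow as before. Finally, Lemma~\ref{lem:exit}~(ii) gives $\int h_P(T_P-\ell_k)=\lim_n\int h_P^n(T_P^n-\ell_k^n)=0$.
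\end{proof}

\section{Relation to the Bressan-Nguyen-model}\label{sec:BN}

In the single buffer model of~\cite{BN1,BN2}, a junction $v$ has any number of incoming and outgoing arcs and a buffer of fixed size $B_v>0$. In our notation, the three feasibility conditions at $v$ are replaced by \eqref{eq:fair} with
\[c_v=1-\frac{Q_v}{B_v},\qquad\text{where }Q_v\coloneqq\sum_{j\in\delta^+(v)}\bigl(A_j-F_j^+\bigr).\]
We call such a junction \emph{buffered}.

\begin{theorem}\label{thm:BN}
Theorems~\ref{thm:main} and~\ref{thm:fixed} remain true if some or all junctions are buffered junctions of arbitrary degree.
\end{theorem}
\begin{proof}
In an $\eps$-flow, use the factor $c_v\coloneqq\max\{1-Q_v/B_v,\exp(-M/\eps)\}$ at buffered junctions. It is a nonincreasing Lipschitz function of $Q_v$, equals $1$ for $Q_v=0$, and is at least $\exp(-M/\eps)$. So the proof of Lemma~\ref{lem:loading} applies. If $Q_v>0$, then $Q_v'\le c_v\sum_ep_e-S_j$ for some outgoing arc $j$, which gives \eqref{eq:drift}. Hence Lemmas~\ref{lem:lower} to~\ref{lem:horizon} hold with the same proofs, and we can pass to a limit flow as before.

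Let $v$ be buffered. Since $c_v^n\ge c_0$, we have $c_v^n=1-Q_v^n/B_v$ for large $n$, and this converges uniformly to $c_v=1-Q_v/B_v$. For $e\in\delta^-(v)$, weak convergence gives $\int_I(f_e^-/p_e-c_v^n)(f_e^{-,n}-f_e^-)\to0$. Subtracting this from the integral of \eqref{eq:merge1} shows that $f_e^{-,n}\to f_e^-$ in $L^2$. Then \eqref{eq:fair} follows as in Lemma~\ref{lem:merge}. In $\cE_v^n$, the terms of the incoming arcs converge and those of the outgoing arcs are convex, so $\liminf_n\cE_v^n\ge\cE_v$. This is all that the proof of Lemma~\ref{lem:turning} needs from $v$. The other junctions and the equilibrium property are treated as before.
\end{proof}

\section{Conclusion and Outlook}\label{sec:outlook}

Dynamic equilibria with route and departure time choice exist in LWR networks with spillback, although the set of feasible flows is not weakly closed. Strict concavity removes oscillations from the demands and supplies, the spillback factor transfers this to the flows at merges, and the entropy identity transfers it to the turning fractions.

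Several cases are not covered. At an unbuffered junction with at least two incoming and two outgoing arcs, the node entropy is not convex, and our argument does not apply. Fluxes with linear pieces, such as triangular ones, transport oscillations instead of damping them. With prescribed departure rates and directed cycles, some vehicles may never arrive, and the entropy identity is then unavailable. Finally, the proof says nothing about uniqueness and gives no algorithm. It would be interesting to know whether a discrete entropy identity makes the equilibria of cell transmission models converge as the mesh is refined.

\section{Appendix -- Technical Proofs}\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:pde}]
Let $K(\xi,x)\coloneqq\max_\rho(\xi\Phi(\rho)-x\rho)$. For $x\ne0$ the maximizer $\rho$ is unique, and $K$ is continuously differentiable with gradient $(\Phi(\rho),-\rho)$. The maximizer is smaller than $\rho^*$ for $x>0$ and larger than $\rho^*$ for $x<0$. It is either an endpoint of $[0,\bar\rho]$ or the solution of $\Phi'(\rho)=x/\xi$. In the latter case $\xi\ge|x|/\max|\Phi'|$. Hence $\partial_{xx}K\le C/|x|$ for a constant $C$. On $\R\times[0,L]$ define
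\[N^+(t,x)\coloneqq\min_s\bigl(F^+(s)+K(t-s,x)\bigr),\qquad N^-(t,x)\coloneqq\min_s\bigl(F^-(s)+K(t-s,x-L)\bigr),\]
and let $N\coloneqq\min\{N^+,N^-\}$ and $\rho\coloneqq-\partial_xN$. The function $N$ is Lipschitz and vanishes at early times. At each interior point it is touched from above by a translate of $K$, so $\partial_tN=\Phi(\rho)$ wherever it is differentiable. Thus $\rho$ is a weak solution of \eqref{eq:lwr}. Upper bounds on second derivatives are preserved by minima, so $\partial_x\rho$ is locally bounded below. This is Oleinik's entropy condition for a concave flux.

Bounded entropy solutions have strong $L^1_{\mathrm{loc}}$ traces at $x=0$ and $x=L$ if the flux is not constant on any interval~\cite{Panov}. Since $K(\xi,0)=\nu\xi^+$ and $f^\pm\le\nu$, we have $N^+(\cdot,0)=F^+$ and $N^-(\cdot,L)=F^-$. Also $N^-(\cdot,0)=W$ and $N^+(\cdot,L)=U$. By admissibility, $N(\cdot,0)=F^+$ and $N(\cdot,L)=F^-$. This gives $\Phi(\rho_0)=f^+$ and $\Phi(\rho_L)=f^-$.

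If there is a queue at time $t$, then $N=N^-$ near $(t,L)$. So $\rho_L\ge\rho^*$ there, in agreement with $D=\nu$. If there is no queue, then
\[N(t,x)-N(t,L)\le N^+(t,x)-N^+(t,L)\le\rho^*(L-x).\]
Hence $\rho_L\le\rho^*$ at almost all such times, and $D=f^-=\Phi(\rho_L)$. The argument for the supply is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:road}]
If $s$ attains the minimum in $W(t)$, then
\begin{equation}\label{eq:touch}
W(t+\xi)\le W(t)+K^-(t+\xi-s)-K^-(t-s)\qquad\text{for all }\xi\in\R.
\end{equation}
So $W'(t)=(K^-)'(t-s)$ whenever $W$ is differentiable at $t$. The same holds for $U$ and $K^+$.

(i) Let $s\le t-\eta$ attain the minimum in $W(t)$. By \eqref{eq:Kstrict},
\[F^+(t)=F^-(s)+K^-(t-s)\ge F^-(s)+\nu(t-s)+L\rho^*\ge F^-(t)+L\rho^*.\]

(ii) It suffices to consider a time $t<t_1+\eta$ at which the road is full and $W$ is differentiable. Choose $s$ as in (i). If there were no queue at time $s$, then $F^-(s)=F^+(s')+K^+(s-s')$ for some $s'<s$. By \eqref{eq:Kstrict},
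\[F^+(t)-F^+(s')=K^+(s-s')+K^-(t-s)>\nu(t-s'),\]
which contradicts $f^+\le\nu$. So there is a queue near $s<t_1$. For small $\xi>0$, the minimality of $s$ gives
\[K^-(t-s+\xi)-K^-(t-s)\ge F^-(s)-F^-(s-\xi)\ge b\,\xi.\]
Hence $S(t)=W'(t)=(K^-)'(t-s)\ge b$.

(iii) Clearly $U^n\to U$ and $W^n\to W$ uniformly. The derivative $(K^-)'$ is continuous, monotone and bounded, so it has a modulus of continuity $\mu$. Let $W$ and all $W^n$ be differentiable at $t$. By \eqref{eq:touch},
\[W^n(t+\xi)\le W^n(t)+\xi\,(W^n)'(t)+|\xi|\,\mu(|\xi|).\]
Every cluster point $w$ of $(W^n)'(t)$ therefore satisfies $W(t+\xi)\le W(t)+\xi w+|\xi|\mu(|\xi|)$ for all $\xi$, which implies $w=W'(t)$. Thus $(W^n)'\to W'$ almost everywhere, and likewise $(U^n)'\to U'$.

If the limit has a queue at time $t$, then so has the $n$th pair for large $n$, and $D^n(t)=D(t)=\nu$. At almost every other time, $f^-(t)=D(t)=U'(t)$ and $D^n(t)\ge(U^n)'(t)\to U'(t)$. The same argument applies to the supply.
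\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exit}]
We omit the index $e$.

(i) Let $s_1\coloneqq s+m/b$, and let $\xi\ge0$ solve $K^+(\tau+\xi)=m$. We have $F^+(s-\tau)\ge F^-(s)\ge A(t)-m$. After time $s-\tau\ge t$, the count $F^+$ grows at rate at least $b$ as long as it is below $A(t)$. Hence $F^+(s_1-\tau)\ge A(t)$.

We claim that $U(s_1+\xi)\ge A(t)$. In the minimum defining this value, every term with $s'\ge s_1-\tau$ is at least $F^+(s')\ge A(t)$. For $s'<s_1-\tau$, the convexity of $K^+$ and $K^+(\tau)=0$ give
\[F^+(s')+K^+(s_1+\xi-s')\ge F^+(s')+K^+(s_1-s')+m\ge U(s_1)+m\ge F^-(s)+m\ge A(t).\]
This proves the claim. From time $s_1+\xi$ on there is thus a queue as long as $F^-<A(t)$. So $F^-$ reaches $A(t)$ by time $s_1+\xi+m/b$.

(ii) Let $t_n\to t$. Put $s_n\coloneqq\max\{T(t),t_n+\tau\}$ and $m_n\coloneqq(A^n(t_n)-F^{-,n}(s_n))^+$. Then $s_n\to T(t)$ and $m_n\to0$, so (i) gives $\limsup_nT^n(t_n)\le T(t)$. Every cluster point $s$ of $T^n(t_n)$ satisfies $s\ge t+\tau$ and $F^-(s)\ge A(t)$, and hence $s\ge T(t)$. Thus $T^n(t_n)\to T(t)$. By composition, $T_P^n(\theta_n)\to T_P(\theta)$ whenever $\theta_n\to\theta$. This property implies that $T_P$ is continuous and that the convergence is locally uniform.
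\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loading}]
By \eqref{eq:reflection}, condition \eqref{eq:fair} together with $F_e^-\le U_e$ is equivalent to
\begin{equation}\label{eq:exitformula}
F_e^-=\mathcal R[U_e,\min\{\nu_e,c_vp_e\}]\qquad\text{for }e\in\delta^-(v).
\end{equation}
All counts vanish before the first departure. Suppose that the flow is uniquely determined up to time $t_1$, and let $t_2\coloneqq t_1+\min_e\min\{\tau_e,\eta_e\}$. Then all $U_e$ and $W_e$ are known up to time $t_2$. The relation $A_{P,e}=\Gamma_{P,e}\circ A_e$ defines a nondecreasing $1$-Lipschitz function $\Gamma_{P,e}$ on $[0,A_e(t_1)]$, because $A_{P,e}$ and $A_e-A_{P,e}$ are both nondecreasing. This interval contains $[0,U_e(t_2)]$. Therefore the nodes can be treated separately on $[t_1,t_2]$.

At an origin, $F_e^+$ is given by \eqref{eq:entrance}, and at a destination $F_e^-=U_e$. At a junction $v$, take any continuous extension $c$ of $c_v$ to $[t_1,t_2]$ with values in $[0,1]$. It determines the counts $F_e^-$ of the incoming arcs by \eqref{eq:exitformula}. These determine the counts $A_j$ of the outgoing arcs by FIFO and conservation, then the counts $F_j^+$ by \eqref{eq:entrance}, and finally a new factor $\Psi(c)$ by \eqref{eq:buffer}. The first step depends on $c$ through an integral, and the others are Lipschitz with respect to the supremum norm over the past. Hence there is a constant $C$ with
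\[|\Psi(c)(t)-\Psi(\tilde c)(t)|\le C\int_{t_1}^t|c-\tilde c|\qquad\text{for all }t\in[t_1,t_2].\]
Some iterate of $\Psi$ is a contraction, so $\Psi$ has exactly one fixed point. By induction there is exactly one $\eps$-flow.

Since $A_{P,e}\le H_P$, we have $Q_v\le M$ and $c_v\ge\exp(-M/\eps)$. By \eqref{eq:upstream}, all arcs are $b$-draining on $\R$ with $b\coloneqq\numin\exp(-M/\eps)$. Lemma~\ref{lem:exit}~(i) gives the travel time bound $\tau_\eps\coloneqq\sum_e(\tau_e+\omega_{e,b}(M))$. The flow is therefore complete by \eqref{eq:YT}, and $T_P$ is continuous by Lemma~\ref{lem:exit}~(ii) for a constant sequence.

Finally, let $h^n$ converge weakly to $h$ as in the statement. The rates of the corresponding flows are uniformly bounded and vanish outside a common bounded interval. So every subsequence has a further subsequence along which all counts converge uniformly. The limit is a flow over time with departure rates $h$ that satisfies \eqref{eq:exitformula} with the factors \eqref{eq:buffer}. It is thus the $\eps$-flow of $h$, and the whole sequence converges. Lemma~\ref{lem:exit}~(ii) completes the proof.
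\end{proof}

\end{document}
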